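\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{{\mathbb F}_q}
\newcommand{\PG}{\mathrm{PG}}

\title{On tangents to a conic and subsets of the normal rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51E21, 94B05}

\begin{document}

\begin{abstract}
Ball and De Beule proved that if $q$ is odd then no arc of size $q+2$ in
$\PG_{k-1}(\F)$ contains $3k-6$ points of a normal rational curve. Their theorem
requires only that certain plane projections of the $3k-6$ points lie on conics.
We give a short, self-contained proof of this theorem, using Lagrange
interpolation and the factorisation of $Y^q-Y$. The main step takes place in the
plane: if an arc of size $q+2-t$ has $2t+3$ points on a conic, then the tangents
to the conic at these points do not meet the arc again. The theorem follows by
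counting hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

We write $\F$ for the field with $q$ elements and $\PG_{k-1}(\F)$ for the
projective space of the vector space $\F^k$. Throughout, $k\geqslant 3$.

A set of at least $k$ points of $\PG_{k-1}(\F)$ is an {\em arc} if no hyperplane
contains $k$ of them. Taking the points as the columns of a generator matrix
identifies arcs with linear maximum distance separable (MDS) codes of
dimension~$k$.

If $D$ is a $(k-3)$-subset of an arc $S$, then the {\em projection} of $S$ from
$D$ is the image of $S\setminus D$ in the projective plane of
$\F^k/\langle D\rangle$. It is an arc of size $|S|-(k-3)$, because $D$ and any
three further points of $S$ form a basis.

For $q\geqslant k-1$, the standard example of an arc is the {\em normal rational
curve}, which in suitable coordinates consists of the $q+1$ points
$$
(r^{k-1},r^{k-2}s,\ldots,s^{k-1}),\qquad (r,s)\in\PG_1(\F).
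$$
Its code is the Reed--Solomon code of length $q+1$.

Seroussi and Roth \cite{SR1986}, and later Storme \cite{Storme1992}, gave ranges
of $k$ in which no point can be added to this arc. In 2016, Ball and De Beule
\cite{BDB} showed that for $q$ odd, $3k-6$ of its points already rule out an arc
of size $q+2$. Their proof starts from a system of equations taken from
\cite{Ball2018} and finds a vector of weight one in the column space of an
associated matrix. In 2026, Fan \cite{Fan2026} proved a much stronger theorem by
a considerably longer argument, on which we comment in Section~\ref{comments}.
The purpose of this article is to give a short and direct proof of the theorem of
Ball and De Beule.

The only property of the curve which matters is the following well-known one.

\begin{lemma}\label{nrc}
If $D$ consists of $k-3$ points of a normal rational curve, then the projection
of the curve from $D$ lies on a conic.
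\end{lemma}

\begin{proof}
Restriction to the curve identifies linear forms on $\F^k$ with binary forms of
degree $k-1$. Those vanishing on $D$ have a basis $hr^2,hrs,hs^2$, where $h$ is
the form of degree $k-3$ whose zeros are the parameters of $D$. In these
coordinates the projection sends the point with parameter $(r,s)$ to
$(r^2,rs,s^2)$.
\end{proof}

We will prove the theorem in the following form.

\begin{theorem}\label{main}
Let $q$ be odd and let $G$ be an arc of $3k-6$ points in $\PG_{k-1}(\F)$. Assume
that $G$ has a $(k-2)$-subset $A$ such that, for each $a\in A$, the projection of
$G$ from $A\setminus\{a\}$ lies on a conic. Then no arc of size $q+2$
contains~$G$.
\end{theorem}

The hypothesis of \cite[Theorem 1.3]{BDB} is that the projection lies on a conic
for every $(k-3)$-subset of some $(2k-3)$-subset $E$ of $G$. That theorem
therefore follows by taking any $(k-2)$-subset of $E$ as $A$. Together with
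Lemma~\ref{nrc}, we also recover its main consequence.

\begin{theorem}\label{nrcmain}
For $q$ odd, an arc of size $q+2$ in $\PG_{k-1}(\F)$ has fewer than $3k-6$ points
on any normal rational curve.
\end{theorem}

In the language of codes, if $q$ is odd then a linear MDS code of length $q+2$
and dimension $k$ cannot be punctured to a generalised Reed--Solomon code of
length $3k-6$.

\section{A set of polynomials associated with a planar arc}\label{polys}

Let $K$ be an arc of size $q+2-t$ in $\PG_2(\F)$. For $x\in\F$ put
$p_x=(1,x,x^2)$, and let $T$ be a subset of $\F$ such that $p_x\in K$ for all
$x\in T$. We fix a vector for each point of $K$, using $p_x$ itself when
$x\in T$.

To a vector $u=(u_1,u_2,u_3)$ we attach the symmetric polynomial
$$
b_u(X,Y)=u_1XY-u_2(X+Y)+u_3 .
$$
Observe that $b_{p_y}(X,Y)=(X-y)(Y-y)$, and that $b_u(x,x)=0$ precisely when $u$
is on the tangent at $p_x$ to the conic $u_1u_3=u_2^2$.

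For $x\in T$, define
$$
g_x(Y)=\prod_{u\in K\setminus\{p_x\}}b_u(x,Y)
\qquad\text{and}\qquad
f_x(Y)=\frac{Y^q-Y}{g_x(Y)}.
$$
The next lemma is a version of Segre's lemma of tangents
\cite{Segre1955,Segre1967}, in the scaled form of Ball and Lavrauw \cite{BL2018}.
For points on a conic it can be read off from the definition.

\begin{lemma}\label{skew}
Each $f_x$ is a polynomial of degree at most $t$, and $f_x(y)=-f_y(x)$ for all
distinct $x,y\in T$.
\end{lemma}

\begin{proof}
The linear map
$$
u\mapsto b_u(x,Y)=(u_1x-u_2)Y-(u_2x-u_3)
$$
has kernel $\langle p_x\rangle$. Since no three points of $K$ are collinear, the
$q+1-t$ factors of $g_x$ are non-zero and no two are proportional. So at most one
is constant, and the others have distinct roots in $\F$. Hence $g_x$ divides
$Y^q-Y$ and has degree at least $q-t$, which proves the first claim.

The factor of $g_x$ given by $u=p_y$ is $(x-y)(Y-y)$. Divide the identity
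$f_xg_x=(Y-y)^q-(Y-y)$ by $Y-y$ and put $Y=y$. This gives
$$
f_x(y)\,(x-y)\prod_{u\in K\setminus\{p_x,p_y\}}b_u(x,y)=-1 .
$$
Exchanging $x$ and $y$ fixes the product over $u$ and changes the sign of $x-y$,
so $f_y(x)=-f_x(y)$.
\end{proof}

\section{Tangents to a conic in odd characteristic}

With enough points on the conic, interpolation extends the relation in
Lemma~\ref{skew} to the case $x=y$.

\begin{lemma}\label{tangent}
Let $q$ be odd and let $K$ be an arc of size $q+2-t$ in $\PG_2(\F)$. If $2t+3$
points of $K$ lie on a non-degenerate conic, then the tangent to the conic at any
one of them contains no other point of $K$.
\end{lemma}

\begin{proof}
The conic has an even number $q+1$ of points, so it has a point which is not
among the given $2t+3$. Choose coordinates in which the conic is $u_1u_3=u_2^2$
and this point is $(0,0,1)$. The given points are then the $p_x$ with $x$ in a
subset $T$ of $\F$, and Section~\ref{polys} applies.

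Let $a\in T$ and split $T\setminus\{a\}$ into two sets $I$ and $J$ of size $t+1$.
By Lagrange interpolation there are $\lambda_x,\mu_y\in\F$ such that
$$
h(a)=\sum_{x\in I}\lambda_xh(x)=\sum_{y\in J}\mu_yh(y)
$$
for every polynomial $h$ of degree at most $t$. Using this and Lemma~\ref{skew},
\begin{align*}
f_a(a)&=\sum_{x\in I}\lambda_xf_a(x)=-\sum_{x\in I}\lambda_xf_x(a)
       =-\sum_{x\in I}\sum_{y\in J}\lambda_x\mu_yf_x(y),\\
f_a(a)&=\sum_{y\in J}\mu_yf_a(y)=-\sum_{y\in J}\mu_yf_y(a)
       =-\sum_{x\in I}\sum_{y\in J}\lambda_x\mu_yf_y(x).
\end{align*}
The two double sums are negatives of each other, so $2f_a(a)=0$, and $f_a(a)=0$
because $q$ is odd. As $f_ag_a=Y^q-Y$ has no repeated root, $g_a(a)\neq0$. Thus
$b_u(a,a)\neq 0$ for all $u\in K\setminus\{p_a\}$, so none of these points is on
the tangent at $p_a$.
\end{proof}

\section{Arcs of size $q+2$}\label{proof}

We now apply Lemma~\ref{tangent} once for each point of $A$.

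\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $G$ lies in an arc $S$ of size $q+2$. Choose coordinates
$(X_1,\ldots,X_{k-2},Y,Z)$ in which the points $a_1,\ldots,a_{k-2}$ of $A$ are
the first $k-2$ unit vectors. Projecting from $A\setminus\{a_i\}$ amounts to
keeping the coordinates $(X_i,Y,Z)$.

Put $t=k-3$. The projection of $S$ is an arc of size $q+2-t$, and the projection
of $G$ consists of $2k-3=2t+3$ of its points, lying on a conic. We may take this
conic to be non-degenerate: for $k\geqslant4$ it contains five points of an arc,
and for $k=3$ every triangle lies on a non-degenerate conic. Since it passes
through the image $(1,0,0)$ of $a_i$, it has an equation
\begin{equation}\label{conic}
X_i\,\ell_i(Y,Z)=Q_i(Y,Z),
\end{equation}
where $Q_i$ is a quadratic form and $\ell_i=0$ is the tangent at $(1,0,0)$. By
Lemma~\ref{tangent}, the hyperplane $\ell_i=0$ of $\PG_{k-1}(\F)$, which contains
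$A$, contains no point of $S\setminus A$.

There are $q+1$ hyperplanes through $A$, and the $q+4-k$ points of $S\setminus A$
lie on different ones. This leaves only $k-3$ possibilities for the $k-2$
hyperplanes $\ell_i=0$. For $k=3$ this is already a contradiction. For
$k\geqslant 4$ two of them coincide, so after renumbering and scaling we have
$\ell_1=\ell_2=\ell$.

The quadratic forms in $Y$ and $Z$ form a space of dimension three, so
$$
c_1Q_1+c_2Q_2+c_3Y\ell+c_4Z\ell=0
$$
for some $c_1,\ldots,c_4\in\F$, not all zero. Evaluate this at a point of
$G\setminus A$, substitute (\ref{conic}), and divide by the non-zero value of
$\ell$. We find that the hyperplane
$$
c_1X_1+c_2X_2+c_3Y+c_4Z=0
$$
contains all $2k-4\geqslant k$ points of $G\setminus A$, contradicting the fact
that $G$ is an arc.
\end{proof}

\section{Comments}\label{comments}

Several ideas above come from earlier work. Combining the lemma of tangents with
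interpolation is the method of Ball \cite{Ball2012}. Adding interpolation
identities so that a factor $2$ appears, and working with the $(k-3)$-subsets of
one $(k-2)$-set, both occur in \cite{BDB}. The factorisation of $Y^q-Y$ along a
pencil replaces Segre's product of the non-zero elements of $\F$, and is also
used by Chen and Huang \cite{CH2026}. The last paragraph of Section~\ref{proof}
is the classical fact that two quadratic cones which touch along a common
generator have the rest of their intersection in a plane. By the projection
theorem, as presented in \cite{BL2019}, the hypothesis of Theorem~\ref{main}
already places $G$ on a normal rational curve when $q\geqslant k+1$, so we claim
no real gain in generality over \cite{BDB}.

What appears to be new is Lemma~\ref{tangent} and the reduction of the theorem to
it. This removes the need for the equations of \cite[Section 2]{BDB}, for the
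three matrices built from them, and for separate results in small dimensions. It
also explains the number $3k-6$: we project from $t=k-3$ points, take a tangent
at one more, and interpolate on two sets of $t+1$ points.

Let $p$ be the characteristic. Fan \cite[Theorem 1.1]{Fan2026} proved that for
$p$ odd there is no arc of size $q+2$ when
$$
k\leqslant\frac{(p-2)q+6p-10}{2p-3},
$$
by establishing a rank conjecture of Chowdhury \cite{Chowdhury2016}. This bound
is at least $(q+8)/3$, so his theorem implies Theorem~\ref{main} without any
hypothesis on conics. Its proof goes through the kernels of inclusion operators
in characteristic $p$ and complexes of exterior powers. Our argument uses none of
this, but it does depend on the conics and does not give his result.

\end{document}
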